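\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Orb}{\mathfrak{O}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tD}{\mathsf{D}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tF}{\mathsf{F}}
\newcommand{\tG}{\mathsf{G}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
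\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Or}{O}

\title{Birational sheets and rings of regular functions in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Losev's conjecture that two adjoint orbits of a complex reductive group $G$ lie in the same birational sheet if and only if their rings of regular functions are isomorphic $G$-modules. When the derived subgroup of $G$ is simply-connected, we determine all isomorphisms between the $G$-modules of regular functions on conjugacy classes. The group analogue of the conjecture, proved by Ambrosio and Costantini for spherical classes, holds for all classes exactly when the Dynkin diagram of $G$ has no subdiagram of type $\tB_4$, $\tC_5$, $\tD_6$ or $\tF_4$.
\end{abstract}

MSC-class: 20G20 (Primary) 17B08, 22E46 (Secondary)

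\section{Introduction}
Let $G$ be a complex connected reductive algebraic group with Lie algebra $\lieg$. The regular functions on an adjoint orbit, or on a conjugacy class, form a $G$-module with finite multiplicities, and one may ask how much of the orbit this module remembers. Borho and Kraft \cite{BK} showed that it is constant on the sheets of $\mathfrak{sl}_n(\C)$, while in other types it can vary inside a sheet. Losev partitioned $\lieg$ into birational sheets, on which the module is always constant, and conjectured that it separates them \cite[Remark 4.11]{Losev}. Birational sheets of $G$ were then constructed by Ambrosio \cite{Amb}.

Ambrosio and Costantini \cite{AC} proved Losev's conjecture for $\mathfrak{sl}_n(\C)$, and for spherical orbits in every type. Their main theorem concerns groups with simply-connected derived subgroup: two spherical conjugacy classes afford isomorphic modules precisely when their birational sheets differ by a central translation. They obtained the same conclusion for all classes of $\mathrm{SL}_n(\C)$. We are not aware of further cases in the literature.

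In this paper we treat arbitrary orbits in both settings. For Lie algebras we prove the whole of Losev's conjecture (Theorem \ref{thm_lie}). For groups the analogous statement is false in general. For instance, in $\Sp_{10}(\C)$ the unipotent class $[3^2,2,1^2]$ affords the same module as the class of $su$, where $C_G(s)=\Sp_8(\C)\times\Sp_2(\C)$ and $u$ has type $[2^3,1^2]$ in the first factor and is trivial in the second. Our main result, Theorem \ref{thm_main}, finds all such coincidences. In the classical types they are governed by a combinatorial symbol. In types $\tG_2,\tF_4,\tE_6,\tE_7,\tE_8$ there are respectively $0,1,0,3,12$ of them, up to central translation. It follows that the theorem of \cite{AC} holds without the sphericity assumption if and only if the Dynkin diagram of $G$ has no subdiagram of type $\tB_4$, $\tC_5$, $\tD_6$ or $\tF_4$ (Corollary \ref{cor_main}).

The proof for Lie algebras combines Losev's geometric results with the description of the equivariant $K$-theory of the nilpotent cone due to Vogan and Bezrukavnikov, see \cite{AV,Bez}. For groups we expand each module in modules induced from a maximal torus, as in \cite{McG}. Encoding such expansions by polynomials is an idea of Larsen and Pink \cite{LP}. The determinants and the one-variable generating function used below come from the work of An, Yu and Yu on dimension data \cite{AYY,Yu}, and their identity between $\GL_{2n+1}$ and $\Sp_{2n}\times\SO_{2n+2}$ is one source of our coincidences. Character formulas for functions on classical nilpotent orbits were found by Barbasch and by Barbasch and Wong \cite{Bar,BW}; we derive the product form we need directly from \cite{KP}. In the exceptional types we rely on the results of Barbasch and Vogan \cite{BV} and on the infinitesimal characters determined in \cite{Premet,LMBM,MBM}.

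\section{Definitions and notations}
All groups are defined over $\C$. We fix a maximal torus $T$ of $G$, with root system $\Phi$ and Weyl group $W$. Simple roots and fundamental weights $\omega_i$ are numbered as in Bourbaki. For a subsystem $\Psi$ with a chosen positive system, $W_\Psi$ is its Weyl group and $\rho_\Psi$ the half sum of its positive roots. Representations of Weyl groups, their families and $j$-induction are as in \cite{Carter}. A \emph{pseudo-Levi subgroup} is the connected centralizer of a semisimple element. We identify unipotent classes with nilpotent orbits through the exponential map, and label them by partitions or by Bala--Carter symbols. The parts of the dual partition are called \emph{columns}.

We write $\Ind$ for induction of rational modules and put $I(\lambda)=\Ind_T^G\C_\lambda$. The multiplicity of a simple module $V$ in $I(\lambda)$ is the dimension of the weight space $V_\lambda$. Hence $I(\lambda)$ depends only on $W\lambda$, and the $I(\lambda)$ with $\lambda$ dominant are linearly independent virtual modules. If $M\geq T$ is connected reductive, $\Ind_M^G$ is exact and sends $I(\lambda)$ for $M$ to $I(\lambda)$ for $G$. For an irreducible $W_\Psi$-module $E$ with character $\chi_E$, and a weight $\gamma$ which is integral for $\Psi$, we set
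$$S(\Psi,E,\gamma)=\sum_{w\in W_\Psi}\chi_E(w)\,I(\gamma-w\gamma).$$
By Weyl's formula, $\C[G/M]=S(\Psi,\sgn,\rho_\Psi)$ if $M$ has root system $\Psi$.

\section{Birational sheets and induction}

\subsection{Lie algebra case}
Let $P=LU$ be a parabolic subgroup, $\mathfrak n=\mathrm{Lie}(U)$, and let $\Orb^L$ be a nilpotent orbit of $L$. The dense $G$-orbit $\widetilde\Orb$ of $G\times^P(\overline{\Orb^L}+\mathfrak n)$ is a finite cover of the nilpotent orbit induced from $\Orb^L$. The induction is \emph{birational} if this cover has degree one. A nilpotent orbit is \emph{birationally rigid} if it is not birationally induced from a proper Levi subgroup.

\begin{defn}
A \emph{pair} $(M,\orb)$ consists of a pseudo-Levi subgroup $M$ and a birationally rigid unipotent class $\orb$ of $M$. It is a \emph{Levi pair} if $M$ is a Levi subgroup. We put
$$R(M,\orb)=\Ind_M^G\C[\orb].$$
\end{defn}

The following facts are in \cite[\S4]{Losev} and \cite[Chapter 2]{LMBM}.

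\begin{prop}\label{prop_losev}
\begin{enumerate}
\item[(i)] For every $(L,\Orb^L)$ we have $\C[\widetilde\Orb]\simeq_G\Ind_L^G\C[\Orb^L]$.
\item[(ii)] A Levi pair is determined, up to conjugacy, by its cover $\widetilde\Orb$.
\item[(iii)] The birational sheets partition $\lieg$ and are indexed by the conjugacy classes of Levi pairs. Every orbit in the birational sheet of $(L,\Orb^L)$ affords the module $R(L,\Orb^L)$.
\end{enumerate}
\end{prop}

Part (ii) is the uniqueness of the birationally rigid induction datum of a nilpotent cover. It applies because the degree of a cover divides the degree of any cover induced from it, so that a birationally rigid orbit is also birationally rigid as a cover.

\subsection{Birationally rigid classes}\label{ss_rigid}
In type $\tA$ only the trivial class is birationally rigid. Let $V$ be a symplectic or orthogonal space, and let $c_1\geq c_2\geq\cdots$ be the columns of a nilpotent orbit, completed by zeros. Then $c_{2j-1}\equiv c_{2j}$ modulo $2$ in the symplectic case and $c_{2j}\equiv c_{2j+1}$ in the orthogonal case. By \cite{Nam}, the orbit is birationally rigid if and only if its non-zero columns are distinct, with the exception of the orthogonal orbits with columns $2m+2,2m$ for $m\geq1$. The exceptional types are treated in \cite{Fu} and recalled in \S\ref{ss_exc}. In a simple group, every birationally rigid class is stable under all automorphisms.

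\subsection{Group case}
Assume that the derived subgroup $G'$ is simply-connected. Let $(M,\orb)$ be a pair and let $Z$ be a connected component of $Z(M)$ whose centralizer is $M$. For $z\in Z$, the group $M$ is a Levi subgroup of $C_G(z)$. The \emph{birational sheet} of $(M,Z,\orb)$ is the union of the classes of the elements $zu$, where $z\in Z$ is such that induction of $\orb$ to $C_G(z)$ is birational, and $u$ lies in the induced class. These sets partition $G$ and are indexed by the conjugacy classes of such triples \cite{Amb}. Thus every conjugacy class of $G$ has a pair, defined up to conjugacy.

Every class of $G$ is a central translate of a product of classes of the simple factors of $G'$, and birational sheets decompose in the same way. The module of the class is the outer tensor product of the modules of the factors. Each of these contains the trivial module once, so it is recovered by taking invariants under the other factors. The same holds for adjoint orbits. We may therefore confine ourselves to simple groups.

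\begin{lem}\label{lem_pairs}
Let $G$ be simple and simply-connected.
\begin{enumerate}
\item[(i)] A conjugacy class with pair $(M,\orb)$ affords the module $R(M,\orb)$.
\item[(ii)] Two birational sheets differ by a central translation if and only if their pairs are conjugate.
\end{enumerate}
\end{lem}
\begin{proof}
(i) With the above notation put $H=C_G(z)$. The class of $zu$ is $G/C_H(u)$, so it affords $\Ind_H^G\C[H/C_H(u)]$. By Proposition \ref{prop_losev}(i) this is $\Ind_H^G\Ind_M^H\C[\orb]$.

(ii) A central translation does not change the pair. For the converse we must show that $Z(G)$ and the stabilizer of $\orb$ in $N_G(M)$ together permute the allowed components $Z$ transitively. If $M$ is a Levi subgroup, then $Z(M)=Z(G)Z(M)^\circ$. If $G$ is classical and $M$ is not a Levi subgroup, the elements of $Z$ act by opposite signs on two fixed subspaces of the natural module, and again $Z(G)$ is transitive. If $G$ is exceptional, $Z(G)\times N_G(M)$ is transitive by \cite[Theorem 7]{Som}, see \cite[\S3.2]{AC}. In this case $M$ has at most one simple factor not of type $\tA$, so $N_G(M)$ fixes $\orb$ by \S\ref{ss_rigid}.
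\end{proof}

\section{Regular functions on adjoint orbits}
Let $\mathcal N$ be the nilpotent cone of $\lieg$, and let $K^G(\mathcal N)$ be the Grothendieck group of $G$-equivariant coherent sheaves on it. We use the following result, see \cite[Theorem 4.5 and \S7]{AV} and \cite{Bez}.

\begin{prop}\label{prop_K}
For each nilpotent orbit $\Orb$ and each irreducible homogeneous vector bundle on $\Orb$, choose an equivariant coherent extension of the bundle to $\overline\Orb$. The classes of these sheaves form a basis of $K^G(\mathcal N)$. Moreover, the class of a sheaf is determined by its $G$-module of global sections.
\end{prop}

\begin{lem}\label{lem_covers}
Let $G$ be simple and adjoint. An equivariant connected cover $\widetilde\Orb$ of a nilpotent orbit is determined, up to isomorphism, by the $G$-module $\C[\widetilde\Orb]$.
\end{lem}
\begin{proof}
Let $\widetilde\Orb$ cover the orbit $\Orb$ of $e$. It corresponds to a conjugacy class of subgroups $H$ of $A=C_G(e)/C_G(e)^\circ$. The ring $\C[\widetilde\Orb]$ is finite over $\C[\overline\Orb]$, so it defines a coherent sheaf with support $\overline\Orb$, whose restriction to $\Orb$ is the bundle with fibre $\C[A/H]$. Expand its class in the basis of Proposition \ref{prop_K}. The orbit $\Orb$ is the largest one that occurs, and the coefficients at $\Orb$ are the multiplicities of the irreducible $A$-modules in $\C[A/H]$. So the $G$-module $\C[\widetilde\Orb]$ determines $\Orb$ and the permutation character of $A$ on $A/H$.

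The group $A$ is abelian or isomorphic to $S_3$, $S_4$ or $S_5$ \cite[\S\S6.1, 8.4]{CM}. If it is abelian, $H$ is the kernel of the permutation character. Otherwise the character determines the order of $H$ and the cycle types occurring in $H$. In $S_3,S_4,S_5$, non-conjugate subgroups of equal order exist only for the orders $2,4,6,12$. They are told apart by whether they contain a transposition, a $4$-cycle or an element of order $6$.
\end{proof}

\begin{thm}\label{thm_lie}
Let $G$ be connected reductive. Two adjoint orbits lie in the same birational sheet of $\lieg$ if and only if their rings of regular functions are isomorphic as $G$-modules. Equivalently, non-conjugate Levi pairs have non-isomorphic modules.
\end{thm}
\begin{proof}
The two statements are equivalent by Proposition \ref{prop_losev}(iii). We may assume $G$ simple and adjoint. If two Levi pairs have isomorphic modules, their covers are isomorphic by Proposition \ref{prop_losev}(i) and Lemma \ref{lem_covers}. The pairs are then conjugate by Proposition \ref{prop_losev}(ii).
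\end{proof}

\section{Regular functions on conjugacy classes}
Unless otherwise stated, $G$ is now simple and simply-connected. We first introduce the notation for the main result.

Let $G=\Sp(V)$ or $\Spin(V)$ and let $(M,\orb)$ be a pair. The image of $M$ in $\GL(V)$ is
$$\textstyle\prod_i\GL_{k_i}\times\Sp(V_+)\times\Sp(V_-)\qquad\text{or}\qquad\prod_i\GL_{k_i}\times\SO(V_+)\times\SO(V_-),$$
where $\dim V_-$ is even and the spaces $V_\pm$ may be zero. A factor $\SO_2$ is always counted as $\GL_1$. The class $\orb$ amounts to a birationally rigid orbit for each of $V_+$ and $V_-$.

\begin{defn}
The \emph{symbol} of $(M,\orb)$ is the multiset made of the following entries.
\begin{enumerate}
\item[(a)] Each even $k_i$ gives $\langle k_i\rangle$. Each odd $k_i$ gives $(k_i+1)$ and $(k_i-1,0)$.
\item[(b)] Each of the two orbits, with columns $c_1,c_2,\dots$, gives $(c_1,c_2),(c_3,c_4),\dots$ in the symplectic case, and $(c_1),(c_2,c_3),(c_4,c_5),\dots$ in the orthogonal case.
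\end{enumerate}
Entries equal to $(0)$, $(1)$ or $(0,0)$ are discarded.
\end{defn}

In an exceptional group we denote a pair by the type of $M$ and by the class in its only factor not of type $\tA$. The trivial class is written $1$. We also put
$$d=\tfrac12\bigl(\dim M-\dim\orb-\operatorname{rk}G\bigr),$$
so that the conjugacy classes with pair $(M,\orb)$ have dimension $|\Phi|-2d$.

\begin{thm}\label{thm_main}
Let $G$ be simple and simply-connected and let $\orb_1,\orb_2$ be conjugacy classes of $G$. Then $\C[\orb_1]\simeq_G\C[\orb_2]$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] the birational sheets of $\orb_1$ and $\orb_2$ differ by a central translation;
\item[(ii)] $G$ is of type $\tB$, $\tC$ or $\tD$, and the pairs of $\orb_1$ and $\orb_2$ have the same symbol and are not both Levi pairs;
\item[(iii)] $G$ is of type $\tF_4$, $\tE_7$ or $\tE_8$, and the two pairs form a row of Table \ref{tab_main} for that type.
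\end{enumerate}
\end{thm}

\begin{table}[H]\centering
{\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|l|l|}\hline
Row&$G$&$d$&First pair&Second pair\\\hline
1&$\tF_4$&7&$(\tF_4,A_2+\tilde A_1)$&$(\tC_3+\tA_1,[2,1^4])$\\\hline
2&$\tE_7,\tE_8$&9&$(\tA_3+\tA_2,1)$&$(\tD_4+2\tA_1,[2^2,1^4])$\\
3&$\tE_7,\tE_8$&11&$(\tE_7,A_4+A_1)$&$(\tD_6+\tA_1,[3^2,2^2,1^2])$\\
4&$\tE_7,\tE_8$&22&$(\tE_7,A_2+2A_1)$&$(\tD_6+\tA_1,[2^2,1^8])$\\\hline
5&$\tE_8$&10&$(\tD_4+\tA_3,[3,2^2,1])$&$(\tD_5+2\tA_1,[3,2^2,1^3])$\\
6&$\tE_8$&14&$(\tA_4+\tA_2+\tA_1,1)$&$(\tD_5+\tA_3,[3,2^2,1^3])$\\
7&$\tE_8$&15&$(\tD_4+\tA_2,1)$&$(\tD_5+2\tA_1,[2^2,1^6])$\\
8&$\tE_8$&23&$(\tD_5+\tA_2,1)$&$(\tE_7+\tA_1,A_2+2A_1)$\\
9&$\tE_8$&24&$(\tE_8,A_4+2A_1)$&$(\tD_8,[3^2,2^2,1^6])$\\
10&$\tE_8$&26&$(\tE_8,2A_3)$&$(\tD_8,[3,2^4,1^5])$\\
11&$\tE_8$&26&$(\tE_8,A_4+A_1)$&$(\tE_7+\tA_1,A_2+A_1)$\\
12&$\tE_8$&32&$(\tE_7+\tA_1,(3A_1)')$&$(\tD_8,[3,2^2,1^9])$\\
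13&$\tE_8$&47&$(\tE_8,A_2+2A_1)$&$(\tE_7+\tA_1,A_1)$\\\hline
\end{tabular}}
\caption{Pairs with isomorphic modules in the exceptional groups.}\label{tab_main}
\end{table}

By Lemma \ref{lem_pairs}, the task is to decide when non-conjugate pairs have isomorphic modules. By Theorem \ref{thm_lie} this never happens for two Levi pairs. This settles type $\tA$, where every pseudo-Levi subgroup is a Levi subgroup. The other types occupy the rest of the section.

\subsection{Types $\tB_n$, $\tC_n$ and $\tD_n$}
Let $\pi$ be the linear map from Laurent polynomials in $z_1,\dots,z_r$ to $\Q[x_0,x_1,\dots]$ given by
$$\pi(z_1^{\lambda_1}\cdots z_r^{\lambda_r})=x_{|\lambda_1|}\cdots x_{|\lambda_r|}.$$
For a virtual module $A=\sum n_\lambda I(\lambda)$ of a product of classical groups, with integral standard coordinates $\lambda_i$, put $\pi(A)=\pi(\sum n_\lambda z^\lambda)$. This polynomial is multiplicative for outer tensor products and is unchanged by induction from subgroups of maximal rank. It determines $A$ in types $\tB$ and $\tC$. In type $\tD$ it determines $A$ among the virtual modules stable under $\Or(V)$.

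Define, for $r\geq0$ and with empty determinants equal to $1$,
\begin{gather*}
h^\pm_{2r-1}=\det(x_{|i-j|}\pm x_{i+j-1})_{1\leq i,j\leq r},\\
h^-_{2r}=\det(x_{|i-j|}-x_{i+j})_{1\leq i,j\leq r},\qquad
h^+_{2r}=\tfrac12\det(x_{|i-j|}+x_{i+j})_{0\leq i,j\leq r}.
\end{gather*}
To the entries of a symbol we attach the polynomials
\begin{gather*}
f\langle k\rangle=h^+_{k-1}h^-_{k-1},\qquad f(2r)=h^+_{2r-2},\qquad f(2r+1)=h^-_{2r-1},\qquad f(c,0)=h^-_c,\\
f(c,c')=\tfrac12\bigl(h^-_ch^+_{c'-2}+h^+_ch^-_{c'-2}\bigr)\quad(c'>0),
\end{gather*}
with $f(0)=1$. For the trivial module of $\GL_k$ we have
\begin{equation}\label{eq_gl}
\pi(\C)=\det(x_{|i-j|})_{1\leq i,j\leq k}=h^+_{k-1}h^-_{k-1},
\end{equation}
as one sees by splitting $\C^k$ into symmetric and antisymmetric vectors. For odd $k$ this is $f(k+1)f(k-1,0)$, which is the identity of \cite{AYY}.

\begin{prop}\label{prop_columns}
Let $\Orb$ be a symplectic or orthogonal nilpotent orbit whose non-zero columns $c_1,c_2,\dots$ are distinct. Then $\C[\Orb]$ is a finite combination of the $I(\lambda)$, and $\pi(\C[\Orb])$ equals
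$$f(c_1,c_2)f(c_3,c_4)\cdots\qquad\text{or}\qquad f(c_1)f(c_2,c_3)f(c_4,c_5)\cdots,$$
respectively.
\end{prop}
\begin{proof}
Every degeneration of codimension two in \cite[\S3]{KP} starts from a partition with two equal non-zero columns. Hence $\overline\Orb$ is normal by \cite[Theorem 1]{KP}, and $\C[\Orb]=\C[\overline\Orb]$. We prove the formula for $\C[\overline\Orb]$, where $\Orb\subset\lieg(V)$ is now any nilpotent orbit of the full isometry group of $V$.

\emph{Step 1: Weyl's integration formula.} Let $K(V)$ be a compact form of the full isometry group and let $C$ be one of its components. An element $g\in C$ has eigenvalues $z_1^{\pm1},\dots,z_r^{\pm1}$, together with a fixed set $\varepsilon\subseteq\{1,-1\}$ of further eigenvalues. This set is empty for symplectic $V$ and determines $C$ for orthogonal $V$. Put
$$u_\varepsilon(z)=\prod_{\eta\in\varepsilon}|1-\eta z|^2,\qquad u_*=u_{\{1,-1\}},\qquad \Delta(z)=\prod_{i<j}(z_i+z_i^{-1}-z_j-z_j^{-1})^2.$$
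Let $u_C=u_*$ for symplectic $V$ and $u_C=u_\varepsilon$ for orthogonal $V$. The Haar probability measure on $C$ has density
$$\delta_C=k_C^{-1}\Delta(z)\prod_iu_C(z_i),$$
where $k_C=2^{r-1}r!$ if $C=\SO(2r)$ with $r>0$, and $k_C=2^rr!$ otherwise. Moreover,
\begin{equation}\label{eq_J}
\det(1-q^2g\mid\lieg(V))=(1-q^2)^rJ(z;q),\qquad J(z;1)=\beta_Ck_C\delta_C(z),
\end{equation}
where $J$ is polynomial in $q$, and $\beta_C$ is $2$ if $\varepsilon=\{1,-1\}$ and $1$ otherwise. The denominator formula shows that, for a component of $\Or(N)$ with $N\geq1$,
\begin{equation}\label{eq_delta}
\pi(\delta_C)=h^-_{N-2}\ \text{ if }1\in\varepsilon,\qquad \pi(\delta_C)=h^+_{N-2}\ \text{ if }1\notin\varepsilon.
\end{equation}

\emph{Step 2: a recursion.} Let $\chi(g;q)$ be the graded character of $\C[\overline\Orb]$, with linear functions in degree $2$. Let $V'$ be the space of opposite type and of dimension $\dim V-c_1$, and let $\chi'$ be the character attached to the orbit with columns $c_2,c_3,\dots$ in $\lieg(V')$. Define $V'',\dots$ in the same way. By \cite[Theorem 5.3]{KP}, $\overline\Orb$ is the quotient, by the isometry groups of $V',V'',\dots$, of a reduced complete intersection in $\Hom(V,V')\times\Hom(V',V'')\times\cdots$. Its equations are quadrics spanning a copy of $\lieg(V')\oplus\lieg(V'')\oplus\cdots$. The Koszul complex gives, for $0<q<1$,
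\begin{equation}\label{eq_rec}
\chi(g;q)=\int_{K(V')}\frac{\det(1-q^2g'\mid\lieg(V'))\,\chi'(g';q)}{\det(1-q\,g\otimes g')}\,dg'.
\end{equation}

\emph{Step 3: the limit $q\to1$.} We show by induction that, on each component $C$,
$$\Theta_C(z)=\lim_{q\to1^-}\delta_C(z)\chi(z;q)$$
exists for generic $z$ and is a Laurent polynomial. This is clear for $V=0$.

Fix a component $C'$ of $K(V')$, with data $r',\varepsilon'$ and coordinates $z_j$. By the syzygy theorem, the numerator in \eqref{eq_rec} is a polynomial in $q^2$ with Laurent polynomial coefficients. By induction and \eqref{eq_J}, it equals $(1-q^2)^{r'}Q(z;q)$, where $Q$ is again such a polynomial and $Q(z;1)=\beta_{C'}k_{C'}\Theta_{C'}(z)$. Let $g\in C$ have generic coordinates $t_1,\dots,t_r$. The average of the integrand over $C'$ is
$$\prod_iu_{\varepsilon'}(qt_i)^{-1}\int\delta_{C'}(z)\,Q(z;q)\prod_{j=1}^{r'}\frac{(1-q^2)\,dz_j}{u_\varepsilon(qz_j)\prod_i|1-qt_iz_j|^2|1-qt_i^{-1}z_j|^2},$$
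where $dz_j$ is the probability measure on the circle. The Poisson kernel tends to a Dirac measure. Hence each factor of the last product converges weakly to a sum of point masses, located at $\varepsilon$ and at the points $t_i^{\pm1}$. The mass at $t_i$, and at $t_i^{-1}$, is the inverse of
$$u_*(t_i)\,u_\varepsilon(t_i)\prod_{l\neq i}(t_i+t_i^{-1}-t_l-t_l^{-1})^2.$$
If $\varepsilon\neq\emptyset$, then $V'$ is symplectic and $\delta_{C'}$ vanishes at $z_j=\pm1$, so the masses at $\varepsilon$ do not contribute. The density $\delta_{C'}$ also vanishes when $z_j=z_l^{\pm1}$ with $j\neq l$. What remains is a sum over the subsets $Y\subseteq\{1,\dots,r\}$ of size $r'$, each counted $2^{r'}r'!$ times. Multiply by $\delta_C(t)$ and use $u_Cu_{C'}=u_*u_\varepsilon u_{\varepsilon'}$. The limit is
\begin{equation}\label{eq_limit}
\frac{\beta_{C'}2^{r'}r'!}{k_C}\sum_{|Y|=r'}\Theta_{C'}(t_Y)\,\Delta(t_{Y^c})\prod_{i\notin Y}\frac{u_C(t_i)}{u_{\varepsilon'}(t_i)}.
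\end{equation}

For orthogonal $V$, let $C''$ be the component of $\Or(c_1)$ with set $\varepsilon$. For symplectic $V$, let it be the component of $\Or(c_1+2)$ with set $\{1,-1\}\setminus\varepsilon'$. In both cases $C''$ has $r-r'$ coordinates, and
$$u_{C''}=u_C/u_{\varepsilon'},\qquad \beta_{C'}2^{r'}r'!\tbinom r{r'}k_{C''}=k_C.$$
So \eqref{eq_limit} is a Laurent polynomial whose image under $\pi$ is $\pi(\Theta_{C'})\pi(\delta_{C''})$. The function $\Theta_C$ is the average of \eqref{eq_limit} over the components $C'$, which completes the induction. By \eqref{eq_delta}, removing the first column of an orthogonal orbit splits off the factor $f(c_1)$ on the identity component. Removing the first two columns of a symplectic orbit splits off the factor $f(c_1,c_2)$.

\emph{Step 4: multiplicities.} Let $C$ be the identity component and write $\Theta_C=\sum n_\lambda z^\lambda$. As in Step 3, $\delta_C\chi$ is a polynomial in $q$ times $\prod_{\alpha\in\Phi}(1-z^\alpha)/(1-q^2z^\alpha)$. It is therefore bounded, uniformly for $0<q<1$. By dominated convergence, the multiplicity in $\C[\overline\Orb]$ of a simple module with character $\psi$ is $\int\Theta_C\overline\psi$. This means that $\C[\overline\Orb]=\sum n_\lambda I(\lambda)$.
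\end{proof}

\begin{lem}\label{lem_indep}
The polynomials $h_m^+$ $(m\geq0)$, $h_m^-$ $(m\geq1)$ and $f(m,c)$ $(m>c>0$, $m\equiv c\bmod2)$ are multiplicatively independent.
\end{lem}
\begin{proof}
Those of index $m$ involve only $x_0,\dots,x_m$. For $m\geq1$ we have
$$h_m^\pm=h^\pm_{m-2}(\pm x_m+p_\pm),\qquad p_\pm\in\mathbb K=\Q(x_0,\dots,x_{m-1}).$$
At the point $(1,0,0,\dots)$ all the $h_j^\pm$ take the value $1$, so $p_++p_-\neq0$. Thus $h_m^+$ and $h_m^-$ are linearly independent over $\mathbb K$, and $\theta_m=h_m^+/h_m^-$ depends on $x_m$. In particular $\theta_{-1}=1,\theta_0=x_0,\theta_1,\dots$ are distinct.

Up to a factor in $\mathbb K^\times$, the polynomial $f(m,c)$ is $h_m^++\theta_{c-2}h_m^-$. Its coefficient of $x_m$ is $h^-_{m-2}(\theta_{m-2}-\theta_{c-2})\neq0$. Hence the polynomials of index $m$ are pairwise non-proportional elements of degree one in $\mathbb K[x_m]$. In a multiplicative relation, the exponents of the terms of largest index must therefore vanish.
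\end{proof}

\begin{prop}
Theorem \ref{thm_main} holds in types $\tB$, $\tC$ and $\tD$.
\end{prop}
\begin{proof}
By \eqref{eq_gl} and Proposition \ref{prop_columns}, $\pi(R(M,\orb))$ is the product of the polynomials attached to the entries of the symbol. By Lemma \ref{lem_indep} it determines the symbol. Indeed, the exponents of the $h^+_m$ with $m$ odd give the entries $\langle k\rangle$, and each remaining entry corresponds to a single polynomial of the lemma. So isomorphic modules have equal symbols.

The converse is immediate in types $\tB$ and $\tC$. In type $\tD$, the symbol of a non-Levi pair has an entry not of the form $\langle k\rangle$. Any pair with this symbol has an odd $k_i$ or a non-zero space $V_\pm$. It is then normalized by an element of $\Or(V)\setminus\SO(V)$, so its module is determined by $\pi$.
\end{proof}

\subsection{Invariants in the exceptional types}\label{ss_exc}

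\begin{lem}\label{lem_dim}
The module $R(M,\orb)$ determines $d$.
\end{lem}
\begin{proof}
Let $A$ be the ring of functions on a class with pair $(M,\orb)$. It is finitely generated and $A^G=\C$. So its algebra of highest weight vectors is generated by finitely many vectors of non-zero weight. Let $X$ be the $G$-module generated by these vectors and $1$. Let $A_n$ be the sum of the isotypic components whose highest weight satisfies $\langle\lambda,2\rho^\vee\rangle\leq n$. Then $A_n\subseteq X^n\subseteq A_{cn}$ for a constant $c$. Hence the growth of $\dim A_n$ gives the dimension of the class.
\end{proof}

Normalize the invariant form so that long roots have squared length $2$. For $R(M,\orb)=\sum n_\lambda I(\lambda)$, a finite sum by \cite{McG}, put $P(x)=\sum n_\lambda x^{|\lambda|^2/2}$. Since $P(0)=1$, we can define $v\neq0$ and $\nu$ by
$$P(e^{-t})=v\,t^m\bigl(1-\tfrac\nu2t+O(t^2)\bigr).$$
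These are invariants of the module. Over the simple factors of $M$, the numbers $d$ and $\nu$ add up, while $P$ and $v$ multiply. If $P(x)=\pm x^NP(1/x)$, then $\nu=N$.

For the trivial class in a factor with root system $\Psi$, the denominator formula gives
$$P=\prod_{\alpha\in\Psi^+}(1-x^{(\rho_\Psi,\alpha)}),\qquad d=|\Psi^+|,\qquad\nu=2|\rho_\Psi|^2,\qquad v=\prod_{\alpha\in\Psi^+}(\rho_\Psi,\alpha).$$
In particular $\nu$ is $\binom{n+2}3$ for $\tA_n$, $\frac16n(4n^2-1)$ for $\tB_n$, $\frac13n(n-1)(2n-1)$ for $\tD_n$, and $156$, $399$ for $\tE_6$, $\tE_7$.

For a factor of type $\tB$ or $\tD$, we obtain $P$ from Proposition \ref{prop_columns} by substituting $x_k=x^{k^2/2}$. The polynomials $h^-_{2r-1},h^-_{2r},h^+_{2r}$ become the above products for $\tB_r,\tC_r,\tD_{r+1}$ in standard coordinates. The image of $h^+_{2r-1}$ is obtained from that of $h^-_{2r-1}$ by changing the sign of $x^{1/2}$. An entry $(c)$ thus contributes as the trivial class of $\SO_c$, and the other entries contribute as in Table \ref{tab_blocks}. For the factor $\tC_3$ of $\tF_4$ the standard form must be halved, so $\nu$ is halved and $v$ is divided by $2^d$. The same applies to factors of type $\tA$ made of short roots of $\tF_4$.

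\begin{table}[H]\centering
\begin{tabular}{|c|ccccccccc|}\hline
&$(2,0)$&$(4,0)$&$(6,0)$&$(3,1)$&$(5,1)$&$(7,1)$&$(4,2)$&$(6,2)$&$(5,3)$\\\hline
$d$&1&4&9&2&6&12&4&9&7\\
$\nu$&2&10&28&5&$35/2$&42&10&28&18\\
$v$&2&24&5760&4&192&276480&12&2880&96\\\hline
\end{tabular}
\caption{Contributions of the entries $(c,c')$.}\label{tab_blocks}
\end{table}

For the exceptional factors we use quantization. Let $\Orb$ be a nilpotent orbit of a semisimple Lie algebra $\lieg$. By \cite{LMBM,MBM}, $\C[\Orb]$ has a canonical equivariant filtered quantization $\mathcal A$, and the kernel $\mathcal J$ of $U(\lieg)\to\mathcal A$ is a maximal ideal. Let $\gamma$ be its infinitesimal character, taken dominant. The bimodule $\mathcal A$ has multiplicity one along $\overline\Orb$, so its quotient by $U(\lieg)/\mathcal J$ has smaller associated variety. This quotient is annihilated by the maximal ideal $\mathcal J$, so it is zero. Therefore $\C[\Orb]\simeq_GU(\lieg)/\mathcal J$.

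Let $\Psi=\{\alpha\in\Phi\mid\langle\gamma,\alpha^\vee\rangle\in\Z\}$, let $W_\gamma\leq W_\Psi$ be the stabilizer of $\gamma$, and put $E_\gamma=\sgn\otimes j_{W_\gamma}^{W_\Psi}(\sgn)$. The $W_\gamma$-fixed vectors in $E_\gamma$ form a line. The character formula for $U(\lieg)/\mathcal J$ has the following properties, see \cite[Kap.~6]{Jan} and \cite{Soe} for (i), and \cite{BV} for (ii).

\begin{prop}\label{prop_BV}
There is an element $n=\sum n_ww\in\Q[W_\Psi]$, invariant under $W_\gamma$ on both sides, with $\C[\Orb]=\sum n_wI(\gamma-w\gamma)$ and such that:
\begin{enumerate}
\item[(i)] $n$ depends only on the Coxeter group $W_\Psi$ and its parabolic subgroup $W_\gamma$, and $n_w=\sgn(w)$ if $\gamma$ is regular;
\item[(ii)] $n$ annihilates the irreducible $W_\Psi$-modules outside the family of $E_\gamma$.
\end{enumerate}
In particular, if $E_\gamma$ is alone in its family, $\C[\Orb]$ is a multiple of $S(\Psi,E_\gamma,\gamma)$.
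\end{prop}

Table \ref{tab_gamma} gives $\gamma$ in the basis of fundamental weights, from \cite[Table D.1]{LMBM} and \cite[Tables 5--8]{MBM}, with the resulting $\Psi$ and $E_\gamma$. The non-trivial birationally rigid classes of $\tF_4,\tE_6,\tE_7,\tE_8$ not appearing there are the following, with $d$ in brackets:
\begin{gather*}
\tF_4:\ \tilde A_1\ (13);\qquad\tE_7:\ A_2+A_1\ (25),\ A_4+A_1\ (11);\\
\tE_8:\ A_1\ (91),\ 2A_1\ (74),\ A_2+A_1\ (52),\ A_4+A_1\ (26),\ A_4+2A_1\ (24).
\end{gather*}

\begin{table}[H]\centering\small
{\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|l|c|c|}\hline
&Class&$\gamma$&$\Psi$&$E_\gamma$&$d$&$2|\gamma|^2$\\\hline
$\tF_4$&$A_1$&$(1122)/2$&$\tC_4$&$\sgn$&16&39\\
&$A_1+\tilde A_1$&$(1010)$&$\tF_4$&$\phi_{9,10}$&10&18\\
&$A_2+\tilde A_1$&$(1122)/4$&$\tilde\tA_3+\tA_1$&$\sgn$&7&$39/4$\\
&$\tilde A_2+A_1$&$\rho/3$&$\tA_2+\tilde\tA_2$&$\sgn$&6&$26/3$\\\hline
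$\tE_6$&$A_1$&$(111011)$&$\tE_6$&$\phi_{6,25}$&25&84\\
&$3A_1$&$\rho/2$&$\tA_5+\tA_1$&$\sgn$&16&39\\
&$2A_2+A_1$&$\rho/3$&$3\tA_2$&$\sgn$&9&$52/3$\\\hline
$\tE_7$&$A_1$&$(1110111)$&$\tE_7$&$\phi_{7,46}$&46&231\\
&$2A_1$&$(1110101)$&$\tE_7$&$\phi_{27,37}$&37&159\\
&$(3A_1)'$&$(1111112)/2$&$\tD_6+\tA_1$&$\sgn$&31&114\\
&$4A_1$&$\rho/2$&$\tA_7$&$\sgn$&28&$399/4$\\
&$A_2+2A_1$&$(1001001)$&$\tE_7$&$\phi_{189,22}$&22&63\\
&$2A_2+A_1$&$\rho/3$&$\tA_5+\tA_2$&$\sgn$&18&$133/3$\\
&$(A_3+A_1)'$&$(1101011)/2$&$\tD_6+\tA_1$&$\{1^4,1^2\}\boxtimes\sgn$&17&42\\\hline
$\tE_8$&$3A_1$&$(11111122)/2$&$\tE_7+\tA_1$&$\sgn$&64&403\\
&$4A_1$&$\rho/2$&$\tD_8$&$\sgn$&56&310\\
&$A_2+2A_1$&$(10010011)$&$\tE_8$&$\phi_{560,47}$&47&232\\
&$A_2+3A_1$&$(11101111)/2$&$\tD_8$&$\{1^7,1\}$&43&190\\
&$2A_2+A_1$&$(11111113)/3$&$\tE_6+\tA_2$&$\sgn$&39&$496/3$\\
&$A_3+A_1$&$(11010112)/2$&$\tE_7+\tA_1$&$\phi_{27,37}\boxtimes\sgn$&38&163\\
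&$2A_2+2A_1$&$\rho/3$&$\tA_8$&$\sgn$&36&$1240/9$\\
&$A_3+2A_1$&$(11101011)/2$&$\tD_8$&$\{1^6,1^2\}$&34&130\\
&$D_4(a_1)+A_1$&$(00010010)$&$\tE_8$&$\phi_{1400,32}$&32&120\\
&$A_3+A_2+A_1$&$(10010111)/2$&$\tD_8$&$\{1^5,1^3\}$&29&100\\
&$2A_3$&$\rho/4$&$\tD_5+\tA_3$&$\sgn$&26&$155/2$\\
&$A_4+A_3$&$\rho/5$&$2\tA_4$&$\sgn$&20&$248/5$\\
&$A_5+A_1$&$(22111111)/6$&$\tA_5+\tA_2+\tA_1$&$\sgn$&19&$145/3$\\
&$D_5(a_1)+A_2$&$(11101111)/4$&$\tD_5+\tA_3$&$\{1^4,1\}\boxtimes\sgn$&19&$95/2$\\\hline
\end{tabular}}
\caption{Birationally rigid classes in the exceptional types; $\rho=\rho_\Phi$.}\label{tab_gamma}
\end{table}

\begin{lem}\label{lem_nu}
For the classes in Table \ref{tab_gamma} we have $\nu=2|\gamma|^2$.
\end{lem}
\begin{proof}
We have $P(x)=\sum n_wx^{|\gamma|^2-(\gamma,w\gamma)}$. In every case $\Psi$ has full rank, so we may treat its irreducible components one at a time.

Suppose that $\gamma$ is regular on a component with $N$ positive roots. The polynomial $y\mapsto\sum\sgn(w)(\gamma,wy)^k$ is anti-invariant, so it vanishes for $k<N$ and for $k=N+1$. For $k=N$ it is a non-zero multiple of $\prod_{\alpha>0}(\alpha,\gamma)(\alpha,y)$. This gives the claim.

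On the other components the longest element $w_0$ satisfies $w_0\gamma=-\gamma$. Either $w_0=-1$, or $\gamma$ is $(111011)$ in $\tE_6$, or it has standard coordinates $(3,2,1,1,0)$ in $\tD_5$. So $w_0$ normalizes $W_\gamma$. Except for $\phi_{1400,32}$, the module $E_\gamma$ is alone in its family, and $w_0$ acts by a sign on its $W_\gamma$-fixed line. The family of $\phi_{1400,32}$ also contains $\phi_{1050,34},\phi_{1575,34},\phi_{175,36},\phi_{350,38}$, and $w_0=-1$ acts trivially on all five modules. In every case Proposition \ref{prop_BV}(ii) gives $nw_0=\pm n$. Hence $P(x)=\pm x^{2|\gamma|^2}P(1/x)$.
\end{proof}

\subsection{The isomorphisms of Table \ref{tab_main}}
The next lemma is a variant of the constructions in \cite{BV}.

\begin{lem}\label{lem_transfer}
Let $\gamma$ be dominant and integral for $\Phi$. Let $\Psi\subset\Phi$ be a subsystem and $E$ an irreducible $W_\Psi$-module such that $E_\gamma$ occurs in $\Ind_{W_\Psi}^WE$. Suppose that there is only one weight $\mu$, dominant and integral for $\Psi$, such that $|\mu|=|\gamma|$ and the stabilizer of $\mu$ in $W_\Psi$ fixes a non-zero vector of $E$. Suppose also that these fixed vectors form a line. Then $S(\Psi,E,\mu)$ is a multiple of $S(\Phi,E_\gamma,\gamma)$.
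\end{lem}
\begin{proof}
Let $X$ be the permutation module with basis $[\lambda]$, $\lambda\in W\gamma$. By Frobenius reciprocity and the hypothesis, $\Hom_W(\Ind_{W_\Psi}^WE,X)$ has dimension at most one, and it vanishes unless $\mu\in W\gamma$. It does not vanish, because $E_\gamma$ occurs in both modules. So $\mu\in W\gamma$, and the $E$-isotypic part of $X$ lies in the unique copy of $E_\gamma$ in $X$.

This copy therefore contains $\sum_{w\in W_\Psi}\chi_E(w)[w\mu]$. The average of that vector over $W_\mu$ lies in the $W_\mu$-fixed line of $E_\gamma$, which is spanned by $\sum_{w\in W}\chi_{E_\gamma}(w)[w\mu]$. Now apply the $W_\mu$-invariant linear map $[\lambda]\mapsto I(\mu-\lambda)$.
\end{proof}

\begin{prop}\label{prop_rows}
The two pairs in each row of Table \ref{tab_main} have isomorphic modules.
\end{prop}
\begin{proof}
It is enough to obtain the isomorphism in a subgroup of maximal rank and to induce it to $G$. Up to conjugacy, the subsystems used below are determined by their types.

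\emph{Rows 2, 5, 7.} These are equalities of symbols in $\tD_6$, $\tD_7$ and $\tD_7$. The common polynomials are $f(6)f(4)f(2,0)$, $f(6)f(4)f(3,1)$ and $f(8)f(4)f(2,0)$.

\emph{Rows 1, 10, 12.} Expanding the determinants gives
\begin{equation}\label{eq_half}
f(2r-1,1)=\pi\bigl(S(\tD_r,\sgn,(r-\tfrac12,\dots,\tfrac32,\pm\tfrac12))\bigr).
\end{equation}
For $r=2,3$ the weight on the right is $\rho_{\tD_r}$ plus a half-spin weight. By Table \ref{tab_gamma}, the first module of each row is $S(\Psi,\sgn,\gamma)$, where $\Psi$ is $\tilde\tA_3+\tA_1$, $\tD_5+\tA_3$ and $\tD_6+2\tA_1$ respectively. The value of $|\gamma|^2$ forces $\gamma-\rho_\Psi$ to be a half-spin weight of the factor $\tD_3=\tA_3$ in rows 1 and 10, and of $\tD_2=2\tA_1$ in row 12. By \eqref{eq_half}, these modules are induced from the modules with polynomials $f(5,1)$ in $\tC_3$, $f(10)f(5,1)$ in $\tD_8$, and $f(12)f(3,1)$ in $\tD_8$. Proposition \ref{prop_columns} identifies them with the second modules.

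\emph{Rows 3, 9, 11.} By \cite{MBM}, the weight $\gamma$ of the first class is half the Dynkin characteristic of $A_4+A_1$, $D_7(a_2)$ and $E_6(a_1)+A_1$ respectively. These orbits meet $\tD_6+\tA_1$, $\tD_8$ and $\tE_7+\tA_1$, with components $[5^2,1^2]$, $[9,5,1^2]$ and $E_6(a_1)$ in the large factor. So $\gamma$ is $\rho_{\tA_1}$ on the factor $\tA_1$, when there is one. On the large factor it is $(2,2,1,1,0,0)$, $(4,3,2,2,1,1,0,0)$ and $\omega_1+\omega_4+\omega_6$ respectively. These are the infinitesimal characters of the second classes \cite{LMBM,MBM}. On all roots outside the stated subsystem, $\gamma$ takes values in $\frac12+\Z$. The two members of the row thus have the same $\Psi$ and $\gamma$, and Proposition \ref{prop_BV}(i) applies.

\emph{Rows 4, 13.} We have
$$j_{\tD_6+\tA_1}^{\tE_7}(\{1^5,1\}\boxtimes\sgn)=\phi_{189,22},\qquad j_{\tE_7+\tA_1}^{\tE_8}(\phi_{7,46}\boxtimes\sgn)=\phi_{560,47},$$
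see \cite{Alvis}. Apply Lemma \ref{lem_transfer} to these two modules $E$, with $\gamma$ the weight of $A_2+2A_1$. On the large factor, $E$ is the reflection module tensored with $\sgn$. So the stabilizer of $\mu$ has fixed vectors exactly when $\mu$ is regular on $\tA_1$ and has at most one zero label on the large factor. They form a line if there is such a label.

Among these weights the least value of $2|\mu|^2$ is $62+1$, respectively $231+1$, which equals $2|\gamma|^2$. It is attained only when the zero is at the branch node and all other labels are $1$. This $\mu$ is the infinitesimal character of the second class, which is the minimal one in the large factor. By Proposition \ref{prop_BV} and Lemma \ref{lem_transfer} the two modules are proportional. Both contain the trivial module once, so they are isomorphic.

\emph{Row 8.} By row 4, the second module is induced from the class $[2^2,1^8]$ of $\tD_6+2\tA_1\subset\tD_8$. Its polynomial in $\tD_8$ is $f(10)f(2,0)f(4)$, which is that of $\SO_{10}\times\GL_3$.

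\emph{Row 6.} By Proposition \ref{prop_columns} and \eqref{eq_half}, the second module is $S(\Psi,\sgn,\rho_\Psi+\rho_{\tA_1})$, where $\Psi=2\tA_3+2\tA_1$ and $\rho_{\tA_1}$ refers to one of the two factors $\tA_1$. The centralizer of the other one has type $\tE_7$. So it suffices to show that, in $\tE_7$,
$$S(2\tA_3+\tA_1,\sgn,\rho_{2\tA_3+\tA_1}+\rho_{\tA_1})=S(\tA_4+\tA_2,\sgn,\rho_{\tA_4+\tA_2}).$$
Take $\gamma=\omega_4$, so that $2|\gamma|^2=24$ and $E_\gamma=\phi_{210,13}$. This module is $j$-induced from $\sgn$ for both subsystems \cite{Alvis}. For each subsystem, the displayed weight is the only regular dominant integral weight $\mu$ with $2|\mu|^2=24$. By Lemma \ref{lem_transfer} the two sides are proportional, and in both the coefficient of $I(0)$ is $1$.
\end{proof}

It remains to show that there are no other coincidences. The pseudo-Levi subgroups are read off from the extended Dynkin diagram, see \cite{Som}.

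\subsection{Types $\tG_2$ and $\tF_4$}
\begin{prop}
Theorem \ref{thm_main} holds in types $\tG_2$ and $\tF_4$.
\end{prop}
\begin{proof}
In $\tG_2$ the non-Levi pairs are $(\tA_2,1)$ and $(\tA_1+\tilde\tA_1,1)$, with $d=3$ and $d=2$. The only other pairs with these values of $d$ are the unipotent classes $A_1$ and $\tilde A_1$. The adjoint module occurs in the functions on a non-zero nilpotent orbit. It does not occur in $\C[G/M]$ when $M\geq T$ is semisimple.

In $\tF_4$ the non-Levi subgroups have types $2\tA_1$, $2\tA_1+\tilde\tA_1$, $\tA_3$, $\tA_3+\tilde\tA_1$, $\tA_2+\tilde\tA_2$, $\tB_2+\tA_1$, $\tC_3+\tA_1$ and $\tB_4$. They give $14$ pairs. Table \ref{tab_f4} lists $\nu$ for all pairs whose $d$ is attained by a non-Levi pair.

There are three ties. The one at $(d,\nu)=(7,\frac{39}4)$ is row 1. At $(5,6)$ we find $(\tB_2+\tA_1,1)$ and $(\tC_3+\tA_1,[2^2,1^2])$, with $v=\frac32$ and $v=\frac34$. At $(6,10)$ we find $(\tA_3,1)$ and $(\tB_4,[3,2^2,1^2])$, with $v=12$ and $v=6$.
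\end{proof}

\begin{table}[H]\centering
{\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}\hline
$d$&2&3&5&6&7&8&10&16\\\hline
non-Levi&2&$\frac52,\frac72$&$6,6$&$6,10,10$&$\frac{39}4,\frac{21}2$&15&$15,\frac{39}2$&42\\\hline
Levi&$\frac32,\frac52$&$2,4$&7&$\frac{26}3,\frac{35}4$&$\frac{39}4$&--&18&39\\\hline
\end{tabular}}
\caption{Values of $\nu$ in type $\tF_4$.}\label{tab_f4}
\end{table}

\subsection{Type $\tE_8$}
There are $41$ classes of Levi subgroups, giving $98$ pairs. The $26$ classes of non-Levi pseudo-Levi subgroups give $61$ pairs. Their types are
\begin{gather*}
4\tA_1,\ 5\tA_1,\ \tA_2+4\tA_1,\ 3\tA_2,\ 3\tA_2+\tA_1,\ \tA_3+2\tA_1,\ \tA_3+3\tA_1,\ \tA_3+\tA_2+2\tA_1,\ 2\tA_3,\\
2\tA_3+\tA_1,\ 2\tA_4,\ \tA_5+\tA_1,\ \tA_5+2\tA_1,\ \tA_5+\tA_2,\ \tA_5+\tA_2+\tA_1,\ \tA_7,\ \tA_7+\tA_1,\ \tA_8,\\
\tD_4+2\tA_1,\ \tD_4+\tA_3,\ \tD_5+2\tA_1,\ \tD_5+\tA_3,\ \tD_6+\tA_1,\ \tD_8,\ \tE_6+\tA_2,\ \tE_7+\tA_1.
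\end{gather*}
Table \ref{tab_e8} lists $\nu$ for all pairs whose $d$ is attained by a non-Levi pair. It is obtained by adding the contributions found in \S\ref{ss_exc}. For $A_4+A_1$ in $\tE_7$ and $A_4+2A_1$ in $\tE_8$ we use rows 3 and 9. An asterisk marks the two pairs of row 11, whose $\nu$ we do not need.

\begin{table}[H]\centering\small
{\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l||c|l|l|}\hline
$d$&non-Levi&Levi&$d$&non-Levi&Levi\\\hline
4&4&4, 5, 7&21&56&56, 61, 62\\
5&5&6, 8&22&62, 63&57, 63, 65\\
6&9&7, 8, 10&23&64&64\\
7&8&9, 11, 11, 12&24&70, 70&70, 70\\
8&12&10, 12, 13, 15&26&70, $\frac{155}2$, $*$&$\frac{155}2$, 85, $*$\\
9&12, 13, 14&14, 16, $\frac{52}3$&28&84, 88&84, $\frac{399}4$\\
10&13, 17, 17&15, 16, $\frac{55}3$, 20, 20&29&85, 88, $\frac{403}4$&100\\
11&16, 21&19, 21, 21&31&111&112, 114\\
12&20, $\frac{64}3$, 22&20, 22, $\frac{55}2$, 28&32&115, 115&120\\
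13&21, 22, $\frac{57}2$&24, 28, 29, 30&34&120&130\\
14&25, 30, 30&25, 31, 33&36&120&$\frac{1240}9$, 156\\
15&32, 34&32, 35&38&160&163\\
16&36&30, 34, 36, 38, 38, 39&39&160&$\frac{496}3$\\
17&37, 39&40, 42&43&184&190\\
18&38, 39, 43&$\frac{133}3$, $\frac{91}2$&47&232&232\\
19&40, 40, 43, $\frac{136}3$, 46&$\frac{95}2$, $\frac{145}3$&56&280&310\\
20&40&$\frac{248}5$, 60&64&400&403\\\hline
\end{tabular}}
\caption{Values of $\nu$ in type $\tE_8$.}\label{tab_e8}
\end{table}

\begin{prop}\label{prop_e8}
Theorem \ref{thm_main} holds in type $\tE_8$.
\end{prop}
\begin{proof}
We go through the ties in Table \ref{tab_e8} which involve a non-Levi pair and are not accounted for by Table \ref{tab_main}.

The ties $(d,\nu)=(4,4),(8,12),(12,20),(16,36),(28,84)$ come from the trivial class in a Levi and a non-Levi subgroup of the same type $\Psi$, namely $4\tA_1$, $\tA_3+2\tA_1$, $2\tA_3$, $\tA_5+\tA_1$, $\tA_7$. The longest weight in $S(\Psi,\sgn,\rho_\Psi)$ is $2\rho_\Psi$, so the module determines $W\rho_\Psi$. In all five cases $\rho_\Psi\notin\Z\Psi$. For the Levi subgroup, $\Z\Psi$ is a primitive sublattice of $\Z\Phi$, so $\rho_\Psi\notin\Z\Phi$. The non-Levi subsystem has index two in $\tD_4,\tD_5,\tD_6,\tE_6,\tE_7$ respectively, and the larger root lattice is $\Z\Psi+\Z\rho_\Psi$. So the modules differ.

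At $(11,21)$ we have row 3 and the Levi pair $(\tA_4+\tA_1,1)$. Since row 3 contains another Levi pair, Theorem \ref{thm_lie} separates them.

For $d=26$, rows 10 and 11 each contain a Levi pair. By Theorem \ref{thm_lie} their modules differ from each other and from that of the third Levi pair. The module of row 11 contains the adjoint module, and that of $(\tD_5+\tA_3,1)$ does not.

The remaining ties are separated by $v$, as follows, where $v_0=87091200$ is the value for $(\tD_5,1)$.
$$\begin{array}{c|ll}
(12,22)&(\tA_4+2\tA_1,1):\ 288&(\tE_7+\tA_1,A_4+A_1):\ 144\\
(14,30)&(\tD_4+2\tA_1,1):\ 4320&(\tD_8,[4^2,3,2^2,1]):\ 2304\\
(19,40)&(\tA_5+\tA_2+\tA_1,1):\ 69120&(\tD_5+\tA_3,[2^2,1^6]):\ 103680\\
(21,56)&(\tA_6,1):\ 24883200&(\tD_8,[3^2,2^4,1^2]):\ 12441600\\
(24,70)&(\tD_7,[2^4,1^6]):\ 24v_0&(\tD_8,[3,2^6,1]):\ \frac{96}7v_0
\end{array}$$
The other two pairs at $(24,70)$ form row 9 and have $v=12v_0$.
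\end{proof}

\subsection{Types $\tE_6$ and $\tE_7$}
\begin{prop}
Theorem \ref{thm_main} holds in types $\tE_6$ and $\tE_7$.
\end{prop}
\begin{proof}
Regard $G$ as the derived subgroup of a Levi subgroup of $\tE_8$. A pair of $G$ gives a pair of $\tE_8$ with the induced module, and one is a Levi pair if and only if the other is. Suppose two non-conjugate pairs of $G$ have isomorphic modules. Then at least one is not a Levi pair. A non-Levi pseudo-Levi subgroup of $G$ is determined up to conjugacy by its type, so the two pairs remain non-conjugate in $\tE_8$. By Proposition \ref{prop_e8} they form a row of Table \ref{tab_main}. The second pair of a row comes from $\tE_7$ only in rows 2, 3 and 4, and it never comes from $\tE_6$. For these three rows, Proposition \ref{prop_rows} was proved inside $\tE_7$.
\end{proof}

This proves Theorem \ref{thm_main} in all types.

\section{The group analogue of Losev's conjecture}

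\begin{cor}\label{cor_main}
Let $G$ be connected reductive with $G'$ simply-connected. The following are equivalent:
\begin{enumerate}
\item[(i)] two conjugacy classes of $G$ afford isomorphic modules if and only if their birational sheets differ by a central translation;
\item[(ii)] the Dynkin diagram of $G$ has no subdiagram of type $\tB_4$, $\tC_5$, $\tD_6$ or $\tF_4$.
\end{enumerate}
\end{cor}
\begin{proof}
We may assume $G$ simple. Type $\tA$ and the exceptional types are covered by Theorem \ref{thm_main}. Each of the following lines exhibits non-conjugate pairs with the same symbol, the second of which is not a Levi pair:
$$\begin{array}{lll}
\tB_4:&(\GL_3\times\SO_3,\,1),&(\SO_5\times\SO_4,\,[2^2,1]\times1);\\
\tC_5:&(\Sp_{10},\,[3^2,2,1^2]),&(\Sp_8\times\Sp_2,\,[2^3,1^2]\times1);\\
\tD_6:&(\GL_3\times\SO_6,\,1),&(\SO_8\times\SO_4,\,[2^2,1^4]\times1).
\end{array}$$
Adding factors $\GL_1$ gives examples in all larger ranks.

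In type $\tC$, the entries $\langle k\rangle$ and $(c)$ of a symbol determine the $k_i$. So the symbol also determines the entries coming from the two orbits. If $\dim V\leq8$, each orbit gives at most one entry, because a birationally rigid symplectic orbit with three columns needs dimension at least $5+3+2$. Hence the symbol determines the pair.

In types $\tB_3$, $\tD_4$ and $\tD_5$, a non-Levi pair has $\dim V_\pm\in\{1,3,4,6\}$, so its class is trivial. Consider the number of entries $(c)$ with $c\geq4$ even, minus the number of entries $(c,c')$. For a non-Levi pair it is $1$ in type $\tB$ and $2$ in type $\tD$, and for a Levi pair it is smaller. So a non-Levi pair can share its symbol only with another non-Levi pair. For such pairs the entries $(c,0)$ give the odd $k_i\geq3$, and the remaining entries give the other $k_i$ and the dimensions of $V_\pm$. Hence the two pairs are conjugate.
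\end{proof}

\begin{rk}
The number of birational sheets affording a given module is unbounded, even up to central translation. Take $2k$ distinct even columns $c_1>\dots>c_{2k}>0$, and distribute the entries $(c_1,c_2),\dots,(c_{2k-1},c_{2k})$ arbitrarily between $V_+$ and $V_-$. This gives $2^{k-1}$ non-conjugate pairs of one symplectic group, all with the same module.
\end{rk}

\end{document}
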